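\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Factors of cyclic binomial sums by finite differences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm
{\small\noindent{\bf Abstract.}
We give a short proof of the theorem of Guo and Zeng that
$$
2\sum_{k\geq 1}k^{2r+1}\binom{n_1+n_2}{n_1+k}\binom{n_2+n_3}{n_2+k}\cdots\binom{n_m+n_1}{n_m+k}
$$
is a multiple of $n_1\binom{n_1+n_m}{n_1}$. For $m\geq 2$ the quotient is a polynomial in each parameter, and its highest finite difference is the same quotient with that parameter deleted. Applied to the largest parameter, this observation gives the inductive step. Neither the Pfaff--Saalsch\"utz identity nor the Chu--Vandermonde formula is needed.\par}

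\vskip 0.2cm
\noindent{\it Keywords:} Catalan triangle; divisibility; binomial sums; finite differences

\vskip 0.2cm
\noindent{\it AMS Subject Classifications:} 05A10, 11B65.

\section{Introduction}

The numbers $\frac{k}{n}\binom{2n}{n-k}$, $1\leq k\leq n$, form the $n$-th row of Shapiro's \emph{Catalan triangle}~\cite{Shapiro} and add up to $\frac12\binom{2n}{n}$. Tuenter~\cite{Tuenter} showed more generally that $n\binom{2n}{n}$ divides $2\sum_{k=1}^n k^{2r+1}\binom{2n}{n-k}$ for every $r\geq 0$. Guo and Zeng \cite[Theorem 1.3]{GZ} obtained the corresponding result for the cyclic products
$$
C(k)=\binom{n_1+n_2}{n_1+k}\binom{n_2+n_3}{n_2+k}\cdots\binom{n_m+n_1}{n_m+k},
$$
where $C(k)=\binom{2n_1}{n_1+k}$ if $m=1$.

\begin{thm}[Guo and Zeng]\label{thm:main}
Let $m\geq1$, $n_1,\ldots,n_m\geq 1$ and $r\geq 0$ be integers. Then
$$
T_r(n_1,\ldots,n_m):=\frac{2}{n_1}\binom{n_1+n_m}{n_1}^{-1}\sum_{k=1}^{n_1}k^{2r+1}C(k)
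$$
is an integer.
\end{thm}

The original proof treats $m=1$ by Newton interpolation, and lowers $m$ by a limiting case of the Pfaff--Saalsch\"utz identity. Guo and Wang~\cite{GW} later proved a $q$-analogue, which Guo and Lian~\cite{GL} extended to truncated sums. At $q=1$ their arguments give the simplest earlier proof that we know. It settles $m=1$ by the recurrence found in~\cite{Tuenter}, but lowers $m$ just as in~\cite{GZ}. Each summand is expanded by the Chu--Vandermonde formula, the resulting double sum is reindexed and interchanged, and the inner sum is reassembled into a cyclic sum with a new parameter. The case $m=2$ has its own formula.

The aim of this note is to prove Theorem~\ref{thm:main} without expanding the summand at all. If $a,x,b$ are consecutive parameters, then $x$ enters $C(k)$ only through
$$
\binom{x+a}{a+k}\binom{x+b}{b-k}=\frac{x^{a+b}}{(a+k)!\,(b-k)!}+\text{lower powers of }x.
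$$
The $(a+b)$-th difference of this polynomial is $\binom{a+b}{a+k}$, which is the factor that appears when $x$ is deleted from the cycle. Thus \emph{differencing in a parameter deletes it}. The inductive step only requires us to read off the degree, the leading coefficient and some zeros of a product of linear factors, and it is the same for all $m\geq2$.

\begin{rmk}
Our treatment of $m=1$ is Tuenter's, and is included for completeness. The factorial form \eqref{eq:T} is essentially the restatement in \cite[Theorem 6.4]{GZ}. Viewing a sum as a polynomial in one parameter with zeros at negative integers is a familiar way to prove identities of Dixon and Dyson type; see \cite{Guo,GX}. We have not seen the deletion recurrence \eqref{eq:delete}, or its use for divisibility, elsewhere.
\end{rmk}

Section 2 contains the whole proof of Theorem~\ref{thm:main}. In Section 3 we recover three related results by the same argument, and Section 4 ends with a question.

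\section{Proof of Theorem \ref{thm:main}}

Write $(y)_s=y(y+1)\cdots(y+s-1)$ with $(y)_0=1$, and let $1/N!=0$ for $N<0$. The operator $f(x)\mapsto f(x)-f(x-1)$ sends $x^e$ to $ex^{e-1}$ plus lower powers. Applying it $d$ times to a polynomial $f(x)=cx^d+(\text{lower powers})$ gives
\begin{equation}\label{eq:diff}
\sum_{s=0}^{d}(-1)^s\binom{d}{s}f(x-s)=d!\,c.
\end{equation}

Put $n_0=-1$ and $n_{m+1}=0$. Writing the binomial coefficients as factorials and cancelling $(n_1+n_m)!$, we have
\begin{equation}\label{eq:T}
T_r(n_1,\ldots,n_m)=\sum_{k\geq1}2k^{2r+1}\,
\frac{\prod_{j=0}^{m}(n_j+n_{j+1})!}{\prod_{j=1}^{m}(n_j-k)!\,(n_j+k)!}.
\end{equation}

First let $m=1$. The relations $2k=(n+k)-(n-k)$ and $k^2=n^2-(n-k)(n+k)$ give, respectively,
\begin{align}
T_0(n)&=\sum_{k=1}^{n}\left(\frac{(n-1)!\,n!}{(n-k)!\,(n+k-1)!}-\frac{(n-1)!\,n!}{(n-k-1)!\,(n+k)!}\right)=1,\label{eq:tel}\\[4pt]
T_{r+1}(n)&=n^2\,T_r(n)-n(n-1)\,T_r(n-1),\label{eq:tuenter}
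\end{align}
where the last term of \eqref{eq:tuenter} is absent if $n=1$. Hence every $T_r(n)$ is an integer.

We now use induction on $n_1+\cdots+n_m$, and may assume that $m\geq2$. Let $n_i$ be a largest parameter, and let $a\leq b$ be its two neighbours $n_{i-1},n_{i+1}$ in increasing order. Since $m\geq 2$, the neighbour $b$ is one of the positive parameters. So $a\geq-1$, $1\leq b\leq n_i$, and the factor $1/(b-k)!$ restricts the sum \eqref{eq:T} to $k\leq b$. Set $d=a+b\geq 0$.

Replace $n_i$ by a positive integer $x$. For $1\leq k\leq b$, the factors of the $k$-th term of \eqref{eq:T} that involve $x$ are
\begin{equation}\label{eq:poly}
\frac{(x+a)!}{(x-k)!}\cdot\frac{(x+b)!}{(x+k)!}=(x-k+1)_{a+k}\,(x+k+1)_{b-k}.
\end{equation}
The right-hand side is a monic polynomial $p_k(x)$ of degree $d$, and its first factor vanishes at the integers $x$ with $-a\leq x<k$. (In particular, both sides are $0$ when $1\leq x<k$.) Let $c_k$ be the product of the remaining factors of the $k$-th term, and put $f(x)=\sum_{k=1}^b c_kp_k(x)$. Then, for integers $x$,
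\begin{equation}\label{eq:values}
f(x)=\begin{cases}
T_r(n_1,\ldots,n_{i-1},x,n_{i+1},\ldots,n_m),&\text{if }x\geq1,\\
0,&\text{if }-a\leq x\leq0.
\end{cases}
\end{equation}

Deleting $n_i$ makes $a$ and $b$ adjacent, so its only effect on \eqref{eq:T} is to replace the factors \eqref{eq:poly} by $(a+b)!=d!$. Since the coefficient of $x^d$ in $f$ is $\sum_k c_k$, formula \eqref{eq:diff} yields
\begin{equation}\label{eq:delete}
\sum_{s=0}^{d}(-1)^s\binom{d}{s}f(n_i-s)=d!\sum_{k=1}^b c_k=T_r(n_1,\ldots,\widehat{n_i},\ldots,n_m),
\end{equation}
where the hat marks the deleted parameter. The right-hand side is an integer by induction. For $1\leq s\leq d$ we have
$$
n_i>n_i-s\geq b-d=-a,
$$
so by \eqref{eq:values} each $f(n_i-s)$ is either zero or an integer by induction. The remaining term $f(n_i)=T_r(n_1,\ldots,n_m)$ is therefore an integer. \qed

\medskip
For example, take $(n_1,n_2,n_3)=(2,2,2)$ and $i=2$. Then $d=4$ and $f(0)=f(-1)=f(-2)=0$, so \eqref{eq:delete} becomes
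$$
T_r(2,2,2)-4\,T_r(2,1,2)=T_r(2,2).
$$
For $r=1$ this reads $12-4\cdot2=4$.

\section{Consequences of the proof}

Reducing \eqref{eq:tuenter} modulo $2$, we recover the refinement for $m=1$ in \cite[Theorem 1.2]{GZ}.

\begin{cor}
If $n,r\geq1$, then $T_r(n)/n$ is an odd integer.
\end{cor}

\begin{proof}
We have $T_r(1)=1$, and for $n\geq2$,
$$
T_r(n)/n=n\,T_{r-1}(n)-(n-1)\,T_{r-1}(n-1).
$$
This equals $1$ if $r=1$. If $r\geq2$, induction on $r$ gives $T_{r-1}(l)\equiv l\pmod 2$ for all $l\geq 1$, so the right-hand side has the parity of $n^2-(n-1)^2=2n-1$.
\end{proof}

The inductive step in Section 2 makes no use of the weight $2k^{2r+1}$, and little use of the values of $n_0$ and $n_{m+1}$. Changing these two values gives the divisibility of truncated sums found by Guo and Lian \cite[Theorem 4.2 with $q=1$]{GL}.

\begin{cor}
Let $h\geq1$, $n_1,\ldots,n_m\geq h$ and $r\geq0$ be integers. Then $(n_m+h)\binom{n_1+n_m}{n_1-h}$ divides $2\sum_{k\geq h}k^{2r+1}C(k)$.
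\end{cor}

\begin{proof}
The quotient is the right-hand side of \eqref{eq:T} with $n_0=-h$ and $n_{m+1}=h-1$, summed over $k\geq h$. In \eqref{eq:tel} the numerators become $(n-h)!\,(n+h-1)!$, and the sum again telescopes to $1$. In \eqref{eq:tuenter} the coefficient $n(n-1)$ becomes $(n-h)(n+h-1)$, and that term is absent if $n=h$. This settles $m=1$.

For $m\geq2$ we have $a\geq-h$ and $h\leq b\leq n_i$. Thus \eqref{eq:poly} holds for $h\leq k\leq b$ and $x\geq h$, and $f(x)=0$ for the integers $-a\leq x<h$. Now \eqref{eq:delete} completes the induction as before.
\end{proof}

Changing the weight as well gives a theorem of Guo, Jouhet and Zeng~\cite{GJZ}, whose case $n_1=\cdots=n_m$ is due to Calkin~\cite{Calkin}.

\begin{cor}
Let $n_1,\ldots,n_m\geq0$ be integers. Then $\binom{n_1+n_m}{n_1}$ divides $\sum_{k\in\mathbb Z}(-1)^kC(k)$.
\end{cor}

\begin{proof}
Since $C(-k)=C(k)$, the quotient is the right-hand side of \eqref{eq:T} with $n_0=n_{m+1}=0$, summed over $k\geq0$, with $2k^{2r+1}$ replaced by $1$ for $k=0$ and by $2(-1)^k$ for $k\geq1$. For $m=1$ it is $0$ or $1$ by the binomial theorem.

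For $m\geq2$ we have $0\leq a\leq b\leq n_i$, and $b$ equals one of the other parameters. Thus \eqref{eq:poly} holds for $0\leq k\leq b$ and $x\geq0$, and $f(x)=0$ for the integers $-a\leq x<0$. The result follows from \eqref{eq:delete} by induction on $m+n_1+\cdots+n_m$.
\end{proof}

\section{Concluding remarks and an open problem}

The recurrence used in \cite{GZ} has nonnegative coefficients, and iterating it expresses $T_0$ and $T_1$ as multiple sums of products of binomial coefficients \cite[Corollary 4.1]{GZ}. Our proof reaches integrality without any such expansion. Since the signs in \eqref{eq:delete} alternate, it does not directly produce those formulas.

For $m=1$, Tuenter~\cite{Tuenter} expressed $T_r(n)$ through the Gandhi polynomials, which are closely related to the Genocchi numbers. For general $m$ and $r$, is there a natural family of objects counted by $T_r(n_1,\ldots,n_m)$ for which \eqref{eq:delete} is an instance of inclusion--exclusion?

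\end{document}
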